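\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{property}{Property}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\cs}{\mathcal{S}}

\title{Differential Privacy and Mutual Information:\\ A Short Proof of the Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Differential privacy limits how much the answer to a query can depend on any one entry of a database. Cuff and Yu showed that this limit can be expressed through conditional mutual information. Their constraint lies between $\epsilon$-differential privacy and $(\epsilon,\delta)$-differential privacy, and it is equivalent to the latter when the entries or the response have a finite alphabet.

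We give a short, self-contained proof of this theorem. The longest part of the original argument treats finite inputs and finite outputs separately, using two continuity estimates for entropy. We replace it with one step: compare every output distribution with the average of a basis of maximum determinant. No constant is weakened, and the finite-alphabet bound improves to the optimal value $\delta\ln m$, where $m$ is the smaller alphabet size.
\end{abstract}

\section{Introduction}

Differential privacy \cite{dmns} asks that a change to one entry of a database be hard to detect from the response to a query. One can measure detectability by comparing the probabilities of events, or by the information that the response carries about the entry. Cuff and Yu \cite{cuff-yu} proved that the two approaches agree in a precise sense. This paper gives a simpler proof of their theorem.

Let $X^n=(X_1,\ldots,X_n)$ be the database, let $Y$ be the response produced by a mechanism $P_{Y|X^n}$, and write $X^{-i}$ for all entries other than $X_i$. The two definitions to be compared are as follows.

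\begin{definition}[$(\epsilon,\delta)$-Differential Privacy \cite{dkmmn}]
A mechanism satisfies $(\epsilon,\delta)$-DP if
\begin{equation}
P_{Y|X^n=x^n}\stackrel{(\epsilon,\delta)}{\approx}P_{Y|X^n=\tilde x^n}
\end{equation}
whenever $x^n$ and $\tilde x^n$ differ in exactly one entry. The relation $\approx$ is given in Definition~\ref{def:close}.
\end{definition}

\begin{definition}[Mutual-Information Differential Privacy \cite{cuff-yu}]
A mechanism satisfies $\epsilon$-MI-DP if
\begin{equation}
\sup_{i,\,P_{X^n}} I(X_i;Y|X^{-i})\le\epsilon\text{ nats}.
\end{equation}
\end{definition}

The theorem, stated in Section~\ref{sec:main}, consists of three implications. Two of them bound mutual information from above, and we prove these in the same way. After fixing all entries but one, we find a single distribution $Q$ that is close to every possible output distribution, both in likelihood ratio and in total variation. Under $\epsilon$-DP, any output distribution will serve as $Q$. Under $(\epsilon,\delta)$-DP with a finite alphabet, the output distributions span a space of finite dimension, and the average of a well-chosen basis will serve. It makes no difference whether the input or the output is responsible for the finite dimension. The third implication is a hypothesis test between two databases.

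\section{Preliminaries}

\subsection{Notation}

Entry $i$ takes values in $\cx_i$, and the response takes values in $\cy$. These may be infinite. We make the usual assumption that they are standard Borel spaces, so that conditional distributions exist. Information is measured in nats, $D(\cdot\|\cdot)$ is Kullback--Leibler divergence, $h$ is the binary entropy function, and $h^{-1}$ is the inverse of $h$ on $[0,\frac12]$.

For a finite signed measure $\mu$, let $\|\mu\|=\sup_A|\mu(A)|$. This is a norm, and $\|P-Q\|$ is the total variation distance between distributions $P$ and $Q$. Inequalities between measures are understood to hold on every event.

\subsection{Statistical Indistinguishability}

\begin{definition}[$(\epsilon,\delta)$-Closeness]
\label{def:close}
We write $P\stackrel{(\epsilon,\delta)}{\approx}Q$ if, for every event $A$,
\begin{equation}
P(A)\le e^\epsilon Q(A)+\delta\quad\text{and}\quad Q(A)\le e^\epsilon P(A)+\delta .
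\end{equation}
\end{definition}

In particular, $(0,\delta)$-closeness says that $\|P-Q\|\le\delta$. We need three known properties, two here and one in the next subsection. Each is proved in a few lines in the appendix.

\begin{property}
\label{prop:tv}
\begin{equation}
P\stackrel{(\epsilon,\delta)}{\approx}Q\quad\Longrightarrow\quad
\|P-Q\|\le\tanh\frac\epsilon2+\frac{2\delta}{e^\epsilon+1}\le\frac\epsilon2+\delta .
\end{equation}
\end{property}

\begin{property}
\label{prop:kl}
Let $g(t)=\frac{t\ln t}{t-1}$, with $g(0)=0$ and $g(1)=1$. For $0\le a\le1\le b<\infty$,
\begin{equation}
aQ\le P\le bQ\quad\Longrightarrow\quad D(P\|Q)\le\bigl(g(b)-g(a)\bigr)\,\|P-Q\| .
\end{equation}
\end{property}

\subsection{Differential Privacy}

As in \cite{cuff-yu}, $\epsilon$-DP means $(\epsilon,0)$-DP, and $(\delta)$-DP means $(0,\delta)$-DP.

\begin{definition}[Slice]
The \emph{slice} of a mechanism at an index $i$ and an instance $x^{-i}$ is the set of output distributions
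\begin{equation}
\cs=\bigl\{P_{Y|X_i=x,\,X^{-i}=x^{-i}}:x\in\cx_i\bigr\}.
\end{equation}
\end{definition}

Thus $(\epsilon,\delta)$-DP says that any two members of the same slice are $(\epsilon,\delta)$-close. MI-DP can also be verified one slice at a time.

\begin{property}
\label{prop:center}
Suppose that for each slice $\cs$ there is a distribution $Q$ with $D(P\|Q)\le c$ for all $P\in\cs$. Then the mechanism satisfies $c$-MI-DP.
\end{property}

\subsection{Ordering of Privacy Metrics}

\begin{definition}[Stronger Privacy Metric \cite{cuff-yu}]
For privacy metrics $\mathsf A$ and $\mathsf B$, we write $\mathsf A\succeq\mathsf B$ if every positive choice of the parameters of $\mathsf B$ is guaranteed by some positive choice of the parameters of $\mathsf A$. We write $\mathsf A=\mathsf B$ if both $\mathsf A\succeq\mathsf B$ and $\mathsf B\succeq\mathsf A$.
\end{definition}

\section{Main Result}
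\label{sec:main}

\subsection{Equivalence}

\begin{thm}[Cuff and Yu \cite{cuff-yu}]
\label{thm:main}
For arbitrary alphabets,
\begin{equation}
\text{$\epsilon$-DP}\ \succeq\ \text{MI-DP}\ \succeq\ \text{$(\epsilon,\delta)$-DP}.
\end{equation}
If
\begin{equation}
m=\min\Bigl\{|\cy|,\ \max_i|\cx_i|\Bigr\}
\end{equation}
is finite, then MI-DP $=$ $(\epsilon,\delta)$-DP, and the parameters in the ordering $(\epsilon,\delta)$-DP $\succeq$ MI-DP depend on the alphabets only through $m$.
\end{thm}

In \cite{cuff-yu} the theorem comes with explicit parameters. The three lemmas of Section~\ref{sec:proof} match or improve them.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
Implication & Parameter in \cite[Lemmas 1--3]{cuff-yu} & Parameter here\\
\hline
$\epsilon$-DP to MI-DP & $\min\{\epsilon,\epsilon^2\}$ & $\epsilon\tanh(\epsilon/2)$\\
$\epsilon$-MI-DP to $(\delta)$-DP & $1-2h^{-1}(\ln2-\epsilon)\le\sqrt{2\epsilon}$ & the same\\
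$(\delta)$-DP to MI-DP & $2h(\delta)+2\delta\ln\min\{|\cy|,\max_i|\cx_i|+1\}$ & $\delta\ln m$\\
\hline
\end{tabular}
\end{center}

The value in the first row is not new, since it equals the tight divergence bound in \cite[Property~1]{cuff-yu}.

\subsection{Related Work}

The only proof of Theorem~\ref{thm:main} that we know in the literature is the original one. The tutorial \cite{unsal-onen} sketches the same route. There, the sharp form of the second implication is obtained by reducing to a binary channel, symmetrizing it, and using convexity of capacity. The third implication has two separate proofs. For a finite output it relies on Zhang's continuity bound for entropy \cite{zhang}. For a finite input it develops a continuity bound for conditional entropy in the manner of Alicki and Fannes \cite{alicki-fannes}. None of these steps is needed below.

Heavier tools offer other routes to the third implication. One could substitute the sharp continuity bound of \cite{alhejji-smith}, which still leaves a term $h(\delta)$. One could also quote the theorem that the contraction coefficient for divergence is at most that for total variation \cite{ckz,polyanskiy-wu}. This gives $\delta\ln|\cx_i|$ for a finite input, and a finite output then requires a further theorem on the support of capacity-achieving inputs \cite[Section~4.5]{gallager}. We therefore make no priority claim for the inequality $\delta\ln m$ itself. Our contribution is a direct argument that covers both cases at once and uses none of these results.

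The ingredients of that argument are borrowed. Property~\ref{prop:tv} is a case of \cite[Property~3]{cuff-yu}, which reflects the testing region of \cite{kov}. Property~\ref{prop:kl} and its proof are due to Sason and Verd\'u \cite[Theorem~23]{sason-verdu}; see also \cite{verdu,binette}. Property~\ref{prop:center} is the easy half of the description of capacity as an information radius \cite[Chapter~13]{cover-thomas}. The proof of Lemma~\ref{lem:test} is the binary case of Fano's argument, and the resulting inequality is classical; see \cite{topsoe}.

Choosing a basis of maximum determinant is Auerbach's device, known in learning theory as a barycentric spanner \cite{awerbuch-kleinberg}. It is applied to families of distributions in \cite{huang}. The geometric fact that we draw from it is a form of the classical bound on the Minkowski asymmetry of a convex set by its dimension, which \cite{matsumoto-kimura} relates to the storage of information. The point here is that this one choice controls likelihood ratio and total variation together.

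\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We establish the chain
\begin{equation}
\text{$\epsilon$-DP}\stackrel{\text{(A)}}{\succeq}\text{MI-DP}\stackrel{\text{(B)}}{\succeq}\text{$(\delta)$-DP}\stackrel{\text{(C)}}{=}\text{$(\epsilon,\delta)$-DP},
\end{equation}
and then reverse (B) when $m$ is finite. Equality (C) holds because $(\delta)$-DP implies $(\epsilon,\delta)$-DP by definition, while $(\epsilon,\delta)$-DP implies $(\epsilon/2+\delta)$-DP by Property~\ref{prop:tv}.

\begin{lem}[Ordering (A)]
\label{lem:pure}
\begin{equation}
\text{$\epsilon$-DP}\quad\Longrightarrow\quad\text{$\bigl(\epsilon\tanh\tfrac\epsilon2\bigr)$-MI-DP},
\end{equation}
and $\epsilon\tanh\frac\epsilon2\le\min\{\epsilon,\epsilon^2/2\}$.
\end{lem}

\begin{proof}
Let $Q$ be any member of a slice. Every member $P$ satisfies $e^{-\epsilon}Q\le P\le e^\epsilon Q$, and $g(e^\epsilon)-g(e^{-\epsilon})=\epsilon$. Properties~\ref{prop:kl} and~\ref{prop:tv} give
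\begin{equation}
D(P\|Q)\le\epsilon\,\|P-Q\|\le\epsilon\tanh\tfrac\epsilon2 ,
\end{equation}
so Property~\ref{prop:center} applies. The last claim follows from $\tanh u\le\min\{1,u\}$ for $u\ge0$.
\end{proof}

\begin{lem}[Ordering (B)]
\label{lem:test}
\begin{equation}
\text{$\epsilon$-MI-DP}\quad\Longrightarrow\quad\text{$(\delta')$-DP},
\end{equation}
where $\delta'=1-2h^{-1}(\ln2-\epsilon)$ for $\epsilon\le\ln2$, and $\delta'=1$ otherwise. In both cases $\delta'\le\sqrt{2\epsilon}$.
\end{lem}

\begin{proof}
Take two databases that differ only in entry $i$, with output distributions $P$ and $\tilde P$. Take an event $A$, and label the databases so that $t=P(A)-\tilde P(A)\ge0$. Let $X^n$ be uniform on the two databases, so that $X^{-i}$ is constant. Guess the first database if $Y\in A$ and the second otherwise. The guess is wrong with probability $(1-t)/2$. Since $Y$ and the indicator of error together determine $X_i$, we have $H(X_i|Y)\le h\bigl(\frac{1-t}2\bigr)$. Hence
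\begin{equation}
\epsilon\ge I(X_i;Y|X^{-i})=\ln 2-H(X_i|Y)\ge\ln2-h\Bigl(\frac{1-t}2\Bigr)=:\varphi(t).
\end{equation}
Now $\varphi(0)=\varphi'(0)=0$ and $\varphi''(t)=1/(1-t^2)\ge1$. So $\varphi$ increases from $0$ to $\ln 2$ on $[0,1]$, which gives $t\le\delta'$. Also $(\delta')^2/2\le\varphi(\delta')\le\epsilon$.
\end{proof}

\begin{lem}[Reverse direction]
\label{lem:reverse}
If $m$ is finite, then
\begin{equation}
\text{$(\delta)$-DP}\quad\Longrightarrow\quad\text{$(\delta\ln m)$-MI-DP}.
\end{equation}
\end{lem}

\begin{proof}
Fix a slice $\cs$. It consists of at most $|\cx_i|$ measures on $\cy$, so its linear span has dimension $r\le m$. Let $K$ be the closure of $\cs$ in this span. Then $K$ is compact, and its members are distributions at pairwise distance at most $\delta$.

Fix coordinates on the span, and choose $P_1,\ldots,P_r\in K$ to maximize $|\det(P_1,\ldots,P_r)|$. The maximum is positive because $K$ spans, so the $P_j$ form a basis. Let
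\begin{equation}
Q=\frac1r\sum_{j=1}^rP_j .
\end{equation}

Write any $P\in\cs$ as $\sum_j\lambda_jP_j$. Replacing $P_j$ by $P$ multiplies the determinant by $\lambda_j$, so $\lambda_j\le1$ by maximality. Comparing total masses gives $\sum_j\lambda_j=1$. Thus the weights $1-\lambda_j$ are nonnegative and sum to $r-1$, and
\begin{align}
rQ-P&=\sum_j(1-\lambda_j)P_j, \label{eq:ratio}\\
r(Q-P)&=\sum_j(1-\lambda_j)(P_j-P). \label{eq:dist}
\end{align}
By \eqref{eq:ratio}, $P\le rQ$. By \eqref{eq:dist} and the triangle inequality, $\|P-Q\|\le\frac{r-1}{r}\delta$. Property~\ref{prop:kl} with $a=0$ and $b=r$ now gives
\begin{equation}
D(P\|Q)\le g(r)\,\frac{r-1}{r}\,\delta=\delta\ln r\le\delta\ln m ,
\end{equation}
so Property~\ref{prop:center} applies.
\end{proof}

To complete the proof of Theorem~\ref{thm:main}, let $\beta$, $\epsilon$ and $\delta$ be positive targets.
\begin{itemize}
\item By Lemma~\ref{lem:pure}, $\beta$-DP implies $\beta$-MI-DP.
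\item By Lemma~\ref{lem:test}, $(\delta^2/2)$-MI-DP implies $(\epsilon,\delta)$-DP.
\item If $m$ is finite, put $\alpha=\beta/(1+2\ln m)$. By Property~\ref{prop:tv} and Lemma~\ref{lem:reverse}, $(\alpha,\alpha)$-DP implies $(\frac32\alpha\ln m)$-MI-DP, and hence $\beta$-MI-DP. \qed
\end{itemize}

Two channels, both considered in \cite{cuff-yu}, show that Lemmas~\ref{lem:test} and~\ref{lem:reverse} cannot be improved. In each of them the database has one entry.

\begin{example}[Binary symmetric channel]
Let $Y$ be the bit $X_1$, flipped with probability $(1-t)/2$, where $t\in[0,1]$. The two output distributions are at distance $t$, and $I(X_1;Y)=H(Y)-h\bigl(\frac{1-t}2\bigr)\le\varphi(t)$ for every input distribution. So Lemma~\ref{lem:test} is tight.
\end{example}

\begin{example}[Erasure channel]
Let $\cx_1=\{1,\ldots,m\}$. Independently of the input, the mechanism releases $X_1$ with probability $\delta$ and an erasure symbol otherwise. It satisfies $(\delta)$-DP, and a uniform input gives $I(X_1;Y)=\delta\ln m$. So Lemma~\ref{lem:reverse} is tight for every $m$ and every $\delta\in[0,1]$.
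\end{example}

\begin{thebibliography}{99}
\small

\bibitem{alhejji-smith} M.~A. Alhejji and G.~Smith. A tight uniform continuity bound for equivocation. In \emph{IEEE ISIT}, 2020.

\bibitem{alicki-fannes} R.~Alicki and M.~Fannes. Continuity of quantum conditional information. \emph{J. Phys. A}, 37, 2004.

\bibitem{awerbuch-kleinberg} B.~Awerbuch and R.~Kleinberg. Online linear optimization and adaptive routing. \emph{J. Comput. Syst. Sci.}, 74, 2008.

\bibitem{binette} O.~Binette. A note on reverse Pinsker inequalities. \emph{IEEE Trans. Inf. Theory}, 65, 2019. arXiv:1805.05135.

\bibitem{ckz} J.~E. Cohen, J.~H.~B. Kemperman, and G.~Zb\u{a}ganu. \emph{Comparisons of Stochastic Matrices}. Birkh\"auser, 1998.

\bibitem{cover-thomas} T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}. Wiley, 2nd edition, 2006.

\bibitem{cuff-yu} P.~Cuff and L.~Yu. Differential privacy as a mutual information constraint. In \emph{ACM CCS}, pages 43--54, 2016. arXiv:1608.03677.

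\bibitem{dkmmn} C.~Dwork, K.~Kenthapadi, F.~McSherry, I.~Mironov, and M.~Naor. Our data, ourselves: Privacy via distributed noise generation. In \emph{EUROCRYPT}, 2006.

\bibitem{dmns} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith. Calibrating noise to sensitivity in private data analysis. In \emph{TCC}, 2006.

\bibitem{gallager} R.~G. Gallager. \emph{Information Theory and Reliable Communication}. Wiley, 1968.

\bibitem{huang} A.~Huang, J.~Chen, and N.~Jiang. Reinforcement learning in low-rank MDPs with density features. arXiv:2302.02252, 2023.

\bibitem{kov} P.~Kairouz, S.~Oh, and P.~Viswanath. The composition theorem for differential privacy. In \emph{ICML}, 2015.

\bibitem{matsumoto-kimura} K.~Matsumoto and G.~Kimura. Information storing yields a point-asymmetry of state space in general probabilistic theories. arXiv:1802.01162, 2018.

\bibitem{polyanskiy-wu} Y.~Polyanskiy and Y.~Wu. Strong data-processing inequalities for channels and Bayesian networks. arXiv:1508.06025, 2015.

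\bibitem{sason-verdu} I.~Sason and S.~Verd\'u. $f$-divergence inequalities. \emph{IEEE Trans. Inf. Theory}, 62, 2016. arXiv:1508.00335.

\bibitem{topsoe} F.~Tops{\o}e. Some inequalities for information divergence and related measures of discrimination. \emph{IEEE Trans. Inf. Theory}, 46, 2000.

\bibitem{unsal-onen} A.~\"Unsal and M.~\"Onen. Information-theoretic approaches to differential privacy. arXiv:2203.11804, 2022.

\bibitem{verdu} S.~Verd\'u. Total variation distance and the distribution of relative information. In \emph{Information Theory and Applications Workshop}, 2014.

\bibitem{zhang} Z.~Zhang. Estimating mutual information via Kolmogorov distance. \emph{IEEE Trans. Inf. Theory}, 53, 2007.

\end{thebibliography}

\appendix

\section{Proof of Property~\ref{prop:tv}}

For an event $A$, let $t=P(A)-Q(A)$. Adding $P(A)\le e^\epsilon Q(A)+\delta$ and $Q(A^c)\le e^\epsilon P(A^c)+\delta$ gives $1+t\le e^\epsilon(1-t)+2\delta$. That is,
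\begin{equation}
t\le\frac{e^\epsilon-1+2\delta}{e^\epsilon+1}=\tanh\frac\epsilon2+\frac{2\delta}{e^\epsilon+1}\le\frac\epsilon2+\delta .
\end{equation}
The supremum of $t$ over $A$ is $\|P-Q\|$. \qed

\section{Proof of Property~\ref{prop:kl}}

The function $g$ is nondecreasing, because $g(t)$ is the slope of the chord of the convex function $u\ln u$ between $1$ and $t$. Let $Z=dP/dQ$, which lies in $[a,b]$ almost surely under $Q$, and write $u_+=\max\{u,0\}$. Then
\begin{equation}
Z\ln Z=(Z-1)\,g(Z)\le g(b)\,(Z-1)_+-g(a)\,(1-Z)_+ .
\end{equation}
Under $Q$, the left side has mean $D(P\|Q)$, and both $(Z-1)_+$ and $(1-Z)_+$ have mean $\|P-Q\|$. \qed

\section{Proof of Property~\ref{prop:center}}

Fix $i$ and $P_{X^n}$, and condition on $X^{-i}=x^{-i}$. Let $(U,V)$ have the conditional distribution of $(X_i,Y)$, so that each $P_{V|U=u}$ belongs to the corresponding slice. Let $Q$ be the distribution given for that slice. Expanding $D(P_{U,V}\|P_U\times Q)$ by the chain rule in both orders gives
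\begin{equation}
I(U;V)+D(P_V\|Q)=\int D(P_{V|U=u}\|Q)\,dP_U(u)\le c .
\end{equation}
Hence $I(X_i;Y|X^{-i}=x^{-i})\le c$. Averaging over $x^{-i}$ finishes the proof. \qed

\end{document}
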